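\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\AGL}{AGL}
\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\sym}{Sym}
\DeclareMathOperator{\sz}{Sz}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\mZ}{\mathbb Z}
\newcommand{\mF}{\mathbb F}
\newcommand{\grp}[1]{\langle #1\rangle}
\newcommand{\und}[1]{\underline{#1}}

\begin{document}
\title{A short proof that Schur groups are metabelian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ponomarenko and Vasil'ev proved that if all Schur rings over a finite group come from
permutation groups, then the group is metabelian and its order has at most seven prime divisors.
We give a short proof of this theorem. It needs neither computer calculations nor the full
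classification of finite simple groups; the only deep result used is Thompson's theorem on
minimal simple groups.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite group with identity $e$. For $X\subset G$, write $\und X$ for the sum of the
elements of $X$ in the group ring $\mZ G$. Consider a partition of $G$ which has $\{e\}$ as a
class and whose classes are permuted by inversion. If the sums of the classes span a subring
of $\mZ G$, then this subring is called an {\it S-ring} (Schur ring) over $G$, and the classes are
its {\it basic sets}. Schur showed that whenever a group $\Gamma\le\sym(G)$ contains the right
translations, the orbits of the stabilizer $\Gamma_e$ form such a partition
(see \cite[Chapter~IV]{Wie}). The resulting S-rings are said to be {\it schurian}. Wielandt found
S-rings which are not schurian, and P\"oschel~\cite{Poe} introduced the following notion.

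\begin{definition}
A Schur group is a finite group that admits only schurian S-rings.
\end{definition}

The abelian Schur groups are now classified, see \cite{EKP,RyA}. The general structure of the
non-abelian ones is described by two theorems of Ponomarenko and Vasil'ev~\cite{PV}, whose paper
also underlies the later work on nilpotent and dihedral groups \cite{MP,RyN,RyD}.

\begin{theorem}\label{solv}
Every Schur group is solvable. The simple Schur groups are precisely the groups of prime order.
\end{theorem}

\begin{theorem}\label{main}
Every Schur group $G$ is metabelian. In addition,
\begin{enumerate}
\item[(1)] $|\pi(G)|\le 7$, and if $|\pi(G)|=7$, then $|G|$ is even and squarefree,
\item[(2)] $G$ is metacyclic whenever it has a cyclic Hall $\{2,3\}$-subgroup.
\end{enumerate}
\end{theorem}

The proofs in \cite{PV} start from non-schurian schemes for $26$ non-abelian groups, checked by
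computer, from searches through groups of order $32$, $64$ and $81$, and from the list of possible
abelian Schur groups. Solvability is deduced from Thompson's theorem with the help of
results on $2$-transitive designs and of the Liebeck--Praeger--Saxl theorem, which depends on the
classification of finite simple groups. Finally, the possible Fitting subgroups are examined one by one.

Our purpose is to prove both theorems by hand. Two observations keep the argument short. First, a
single S-ring, defined by the determinant on the plane $\mF_q^2$, rules out $\SL_2(3)$, $S_4$,
$A_5$ and all the groups $\PSL_2(q)$ with odd $q$ that have to be considered. It is non-schurian
because of the Pl\"ucker relation, so its automorphism group need not be found. Second, no list of
Schur $p$-groups is required. It is enough to know that in the non-abelian case the Frattini subgroup
is cyclic of index at most~$9$; a minimal counterexample to Theorem~\ref{main} then
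contains $\SL_2(3)$.

From \cite{PV} we keep the reduction to minimal simple groups and the idea of lifting a scheme on
cosets to an S-ring, but we use no statement of that paper. Apart from textbook group theory and
Thompson's theorem, we quote only Theorems~\ref{sect} and~\ref{abel} below, whose proofs are
computer-free. The groups of order at most $60$ treated here were already known to be non-Schur
by computation \cite{EKP,PV}. The sources of the constructions are indicated where they occur.

\medskip
{\bf Notation.} The cyclic and elementary abelian groups of order $n$ are $C_n$ and $E_n$.

The set of primes dividing $|G|$ is $\pi(G)$.

The derived and Frattini subgroups of $G$ are $G'$ and $\Phi(G)$, and $x^y=y^{-1}xy$.

For $X\subset G$ we put $X^\#=X\setminus\{e\}$.

\section{Schur rings and permutation groups}

Whenever an S-ring over $G$ is assumed to be schurian, $\Gamma$ will denote a subgroup of $\sym(G)$
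that contains the right translations and for which the basic sets are the orbits of $\Gamma_e$.
Given $\gamma\in\Gamma$ and $g\in G$, the permutation
\begin{equation}\label{shift}
\gamma_g:\ x\mapsto (xg)^\gamma(g^\gamma)^{-1}
\end{equation}
belongs to $\Gamma_e$. Hence every union $X$ of basic sets satisfies
\begin{equation}\label{aut}
(Xg)^\gamma=Xg^\gamma .
\end{equation}
In particular, if a subgroup of $G$ is a union of basic sets, then $\Gamma$ permutes its right cosets.
The first part of the following theorem from \cite{Poe} will be used without further mention.

\begin{theorem}\label{sect}
Subgroups and quotients of Schur groups are Schur. Every group of prime order is Schur.\qed
\end{theorem}

\section{Abelian groups and groups of small order}

We need two facts on abelian groups. The first is Wielandt's example \cite[\S 26]{Wie}, see
also~\cite{Poe}. The second is \cite[Theorem~4.1]{EKP}. Each is proved by one explicit construction.

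\begin{theorem}\label{abel}
The following groups are not Schur:
\begin{enumerate}
\item[(1)] $E_{p^2}$, where $p\ge5$ is a prime,
\item[(2)] $A\times B$, where $A$ and $B$ are abelian and neither $|A|$ nor $|B|$ divides twice
a prime.\qed
\end{enumerate}
\end{theorem}

The next lemma takes care of groups of order $18$ and $16$ at the same time. It attaches an S-ring
to a relative difference set; for dihedral groups, related S-rings appear in \cite[Section~5]{PV}
and~\cite{MP}.

\begin{lemma}\label{rds}
Let $1<Z<V$ be normal subgroups of $G$ such that $|G:V|=2$ and $V/Z$ is cyclic of order $n\ge3$.
Let $X$ consist of one element from each $Z$-coset outside~$V$, and put $Y=G\setminus(V\cup X)$.
If $X^{-1}\in\{X,Y\}$ and
\begin{equation}\label{diff}
\und X\cdot\und{X^{-1}}=ne+\frac{n}{|Z|}\,(\und V-\und Z),
\end{equation}
then $G$ is not Schur.
\end{lemma}

\begin{proof}
For $v\in V$, the product of $\und X$ and $\und{Zv}$ in either order is $\und G-\und V$. The product
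of $\und X$ and $\und X+\und Y=\und G-\und V$ in either order is $n\und V$. By~\eqref{diff} it follows that
$\und X^2$ is a combination of $e$, $\und Z$ and $\und V$. Thus
$$
\{e\},\quad Z^\#,\quad Zv\ \ (v\in V\setminus Z),\quad X,\quad Y
$$
are the basic sets of an S-ring. Assume that it is schurian, and let $Zv$ generate $V/Z$.
By~\eqref{aut}, the action of $\Gamma$ on $G/Z$ commutes with left multiplication by~$v$.

Suppose that $\gamma\in\Gamma_e$ fixes a $Z$-coset outside $V$. Then it fixes all $Z$-cosets.
So if $\gamma$ fixes $g$, it fixes every point of $Xg$. Since $X$ generates $G$ by~\eqref{diff},
we get $\gamma=1$. Thus $\Gamma_e$ acts faithfully on the $n$ cosets outside $V$. This action is
transitive and commutes with an $n$-cycle, so $\Gamma_e=\grp\delta$ is cyclic of order~$n$.

The orbit $Y$ has $n(|Z|-1)$ points, and therefore $|Z|=2$. Hence $\delta^2$ fixes $V$ pointwise.
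Take $x\in X$ and put $x'=x^{\delta^2}$. Then $x'\ne x$ because $n\ge3$, while
$X^{-1}x'=X^{-1}x$ by~\eqref{aut}. But by~\eqref{diff} these two $n$-sets have only $n/2$ common points,
a contradiction.
\end{proof}

\begin{lemma}\label{o18}
A non-abelian group $G$ of order $18$ with a subgroup $V\simeq E_9$ is not Schur.
\end{lemma}

\begin{proof}
Let $t$ be an involution of $G$. We can write $V=\grp{a,z}$ with $z^t=z^{-1}$ and $a^t=a^{\pm1}$. Put
$Z=\grp z$ and $D=\{e,az,a^{-1}z\}$. Then $D^t=D^{-1}$, and the six quotients of distinct elements
of $D$ fill $V\setminus Z$. So Lemma~\ref{rds} applies to $X=Dt=X^{-1}$.
\end{proof}

Non-schurian schemes on $2p^2$ points of a similar kind were studied in \cite{GK}.

\begin{lemma}\label{o16}
Let $G$ be a Schur group with a central subgroup $E$ such that $E\simeq G/E\simeq E_4$. Then
$G\simeq E_{16}$.
\end{lemma}

\begin{proof}
Suppose not. Write $G=E\grp{x,y}$, and put $s_1=x^2$, $s_2=y^2$, $s=(xy)^2$. These elements lie
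in $E$, and we may choose $x,y$ so that $s\ne e$. Let $L_1,L_2,Z$ be the three subgroups of
order~$2$ in $E$, in an order to be specified, and put
$$
V=E\cup Exy,\qquad X=L_1x\cup L_2y,\qquad Y=G\setminus(V\cup X).
$$
Then $X$ meets each $Z$-coset outside $V$ once, and \eqref{diff} holds with $n=4$, because
$\und X\cdot\und{X^{-1}}=2\und{L_1}+2\und{L_2}+2\und{Exy}$. Further, $X^{-1}=X$ if $s_i\in L_i$ for
both~$i$, and $X^{-1}=Y$ if $s_i\notin L_i$ for both~$i$. The group $V/Z$ is cyclic if $s\notin Z$.

If $s_1,s_2\notin\grp s$, take $L_1=\grp s$ and $Z=\grp{s_2}$. If $s_2\in\grp s$ and $s_1\ne s$, take
$L_2=\grp s$ and $L_1\ni s_1$. Either choice contradicts Lemma~\ref{rds}.

Up to interchanging $x$ and $y$, this leaves $s_1=s_2=s$, that is, $\grp{x,y}\simeq Q_8$. Take
$Z=\grp s$, $L_1=\grp w$, $L_2=\grp{ws}$, and put $U=\grp{xy}$. Then $X^{-1}=Y$, and the products
computed at the start of the proof of Lemma~\ref{rds} show that
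$$
\{e\},\quad \{s\},\quad U\setminus Z,\quad V\setminus U,\quad X,\quad Y
$$
are the basic sets of an S-ring. So some $\gamma\in\Gamma_e$ takes $w$ to $wxy$. By~\eqref{aut}, it takes
$X\cap Xw=\{x,wx\}$ to $X\cap Xwxy=\{wx,wsy\}$. This is impossible, since the second pair lies in
one coset of $U$ and the first does not.
\end{proof}

The graph in the next proof is a distance-regular $3$-fold cover of the complete graph on nine
vertices. Such covers are well known: they arise by deleting a spread from the generalized quadrangle
of order $(2,4)$, see \cite[Section~12.5]{BCN}.

\begin{lemma}\label{o27}
A non-abelian group $G$ of order $27$ is not Schur.
\end{lemma}

\begin{proof}
Choose a non-central element $a$ of order $3$ and an element $c$ not commuting with it. Then $a^c=az$,
where $Z=\grp z$ is the center. Put $m=az^{-1}$. The subgroups of order~$3$ in $V=\grp{a,z}$ are $Z$,
$L=\grp a$, $L^c$ and $M=\grp m$. For $W=Lc$ we have
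$$
\und W\cdot\und{W^{-1}}=3\und L,\qquad \und{W^{-1}}\cdot\und W=3\und{L^c},\qquad
\und W^2=\und{Vc^2},\qquad \und Z\cdot\und W=\und{Vc}.
$$
The set $X=Z\cup W\cup W^{-1}$ therefore satisfies $\und X^2=9e+3(\und G-\und M)$. Also
$\und M\cdot\und X=\und X\cdot\und M=\und G$. So $\{e\}$, $M^\#$, $X^\#$ and $G\setminus(M\cup X)$ are the
basic sets of an S-ring. Assume that it is schurian.

The $\Gamma$-invariant graph with edges $\{g,xg\}$, $x\in X^\#$, joins any two right $M$-cosets by a
perfect matching. Let $h=xg$. Since $mWm=W$, the neighbor of $m^ig$ in $Mh$ is $m^ih$ if $x\in Z$, and
is $m^{-i}h$ otherwise. Thus, if each $M$-coset is cyclically ordered by $g\mapsto mg$, a matching
reverses the order exactly when it joins different $V$-cosets.

Call a triple of $M$-cosets odd if its three matchings compose to an odd permutation of one of them.
By the above, this happens exactly when the three cosets lie in three different $V$-cosets. So $M$ and $Mc$
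belong to a common odd triple, whereas $M$ and $Mz$ do not. Hence no element of $\Gamma_e$ takes $z$ to $c$,
although both lie in~$X^\#$.
\end{proof}

\section{Frattini subgroups of Schur $p$-groups}

The following lemma is all that we need about $p$-groups. Much more is known \cite{PV,MP}, but the
known proofs rest on computations.

\begin{lemma}\label{frat}
Let $P$ be a non-abelian Schur $p$-group. Then $\Phi=\Phi(P)$ is cyclic, and $|P:\Phi|\in\{4,8,9\}$.
\end{lemma}

\begin{proof}
As $P/\Phi$ is not cyclic, $p\le3$ by Theorem~\ref{abel}. From now on we use only that $\Phi\ne1$,
so we are free to factor out normal subgroups properly contained in~$\Phi$.

Suppose that $\Phi$ is not cyclic. Passing to a quotient, we may assume that $\Phi\simeq E_{p^2}$. A Schur
group of exponent $p$ is abelian; for $p=3$ this follows from Lemma~\ref{o27}, because two elements of a group
of exponent $3$ generate a subgroup of order at most~$27$. So $\Phi$ is generated by $p$th powers, say
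$\Phi=\grp{x^p,y^p}$. The group $Q=\grp{x,y}$ then has $\Phi(Q)=\Phi$ and $Q/\Phi\simeq E_{p^2}$.

We claim that $\Phi$ is central in $Q$. Otherwise one of its generators, say $y^p$, is not central. Then
$y$ centralizes $\Phi=\grp{y^p}(\Phi\cap Z(Q))$, and $y^x\in y\Phi$ gives $(y^p)^x=y^p$. So $y^p$ is central
after all, which proves the claim. For $p=2$ we have now contradicted Lemma~\ref{o16}. For $p=3$,
Lemma~\ref{o27} shows that $Q'$ lies in every subgroup of order $3$ of $\Phi$. Hence
$Q\simeq C_9\times C_9$, contrary to Theorem~\ref{abel}.

Suppose next that $|P:\Phi|>9$. This time we may assume that $|\Phi|=p$. If $p=3$, then any two elements
generate a subgroup of order at most $27$. So $P$ is abelian by Lemma~\ref{o27}, and it contains
$C_9\times E_9$, contrary to Theorem~\ref{abel}.

Let $p=2$. Then $|P|\ge32$, and all element centralizers have index at most $2$. Take $x\in P$ of order $4$. The
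elementary abelian group $C_P(x)/\Phi$ has order at least $8$. Thus $C_P(x)$ is neither cyclic nor generalized
quaternion, and so it contains an involution $t\notin\Phi$. A subgroup of order $16$ in $C_P(t)$ that
contains $x$ and $t$ contradicts Lemma~\ref{o16}, applied with $E=\Phi\times\grp t$.
\end{proof}

\section{Case of affine group}

In this section we place different hyperplanes in different cosets of an elementary abelian subgroup.
This device is familiar from McFarland's difference sets \cite{McF} and from the graphs of Wallis and
Fon-Der-Flaass~\cite{FDF}. The case $q=8$ of the lemma was checked by computer in \cite{PV}, and the
case $q=32$ was left undecided there.

\begin{lemma}\label{agl}
The group $G=\AGL_1(q)$ is not Schur if $q=2^k\ge8$.
\end{lemma}

\begin{proof}
Write the elements of $G$ as pairs $(a,b)\in\mF_q^*\times\mF_q$ with $(a,b)(a',b')=(aa',ba'+b')$. Let
$V=\{(1,b):b\in\mF_q\}$, and identify $G/V$ with $\mF_q^*$. The hyperplanes of $V$ are given by the equations
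$\Tr(\lambda b)=0$, where $\lambda\in\mF_q^*$ and $\Tr$ is the trace to $\mF_2$. Let $H$ correspond to
$\lambda=1$, and for $a\in\mF_q^*\setminus\{1\}$ let $H_a$ correspond to $\lambda_a=1/(a+1)$. This lists every
hyperplane once, and
\begin{equation}\label{lam}
\lambda_{1/a}=a\lambda_a=\lambda_a+1 .
\end{equation}

Put $X_a=(a,0)H_a$ and $X=\bigcup_{a\ne1}X_a$. By~\eqref{lam} we have $X_a^{-1}=X_{1/a}$, so $X^{-1}=X$.
The product $\und{X_a}\cdot\und{X_{a'}^{-1}}$ is $(q/2)\und{H_{1/a}}$ if $a=a'$. Otherwise it is
$q/4$ times the sum of the $V$-coset $a/a'$, and each nontrivial coset arises from $q-3$ pairs. Therefore
$$
\und X^2=\frac q2\Bigl(\frac q2\,e+\Bigl(\frac q2-1\Bigr)\und V-\und H\Bigr)+\frac{q(q-3)}4\,(\und G-\und V).
$$
Likewise, the products of $\und X$ with $\und H$ and $\und V$, in either order, are multiples of
$\und G-\und V$. So $\{e\}$, $H^\#$, $V\setminus H$, $X$ and $G\setminus(V\cup X)$ are the basic sets of
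an S-ring. Assume that it is schurian.

Let $\gamma\in\Gamma_e$, and let $\varphi$ be the permutation it induces on $G/V=\mF_q^*$. If $g$ lies in the
coset $a\ne1$, then $Xg\cap V=X_a^{-1}g$ is a coset of $H_a$, equal to $H_a$ when $g\in X$. Hence
\eqref{aut} gives
\begin{equation}\label{hyp}
H^\gamma=H\quad\text{and}\quad (H_a)^\gamma=H_{\varphi(a)}.
\end{equation}
For $a\ne a'$, the inclusion $H_a\cap H_{a'}\subset H$ means that $\lambda_a+\lambda_{a'}=1$, that is,
$a'=1/a$. By~\eqref{hyp}, it follows that $\varphi$ commutes with inversion. Applying this to the
elements $\gamma_g$ from~\eqref{shift}, we obtain
$$
\varphi(ac)\,\varphi(a^{-1}c)=\varphi(c)^2,\qquad a,c\in\mF_q^*.
$$
Taking $c=a^i$, we find by induction that $\varphi(a^i)=\varphi(a)^i$. So $\varphi$ is an automorphism of the
cyclic group $\mF_q^*$.

Thus the group induced by $\Gamma_e$ on $\mF_q^*\setminus\{1\}$ is abelian. It is transitive because $X$ is an
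orbit, so its order is $q-2$. By~\eqref{hyp}, the kernel of this action fixes every hyperplane of $V$, and
hence every point of $V$. Consequently the length $q/2$ of the orbit $V\setminus H$ divides $q-2$,
which is false for $q\ge8$.
\end{proof}

\section{Proof of Theorem~\ref{solv}}

Groups of prime order are Schur by Theorem~\ref{sect}, so only solvability is at issue. A non-solvable group
has a non-abelian simple section in which all proper subgroups are solvable. By Thompson's theorem
\cite[Corollary~1]{T}, such a section is among the following groups:
\begin{enumerate}
\item[(T1)] $\PSL_2(q)$, where $q\ge7$ is a prime, or $q=3^p$ with $p$ an odd prime,
\item[(T2)] $\PSL_2(4)\simeq A_5$ or $\PSL_3(3)$,
\item[(T3)] $\PSL_2(q)$ or $\sz(q)$, where $q=2^p$ with $p$ an odd prime.
\end{enumerate}
In case (T3), the center of a Sylow $2$-subgroup is $E_q$, and a cyclic subgroup of order $q-1$ permutes its
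involutions regularly \cite[Sections~3.3, 4.2]{Wil}. Together they generate $\AGL_1(q)$, and
Lemma~\ref{agl} applies. Since $\PSL_3(3)=\SL_3(3)$ contains $\SL_2(3)$, cases (T1) and (T2) follow from the
lemma below.

The relations used in its proof go back to Mathon's antipodal graphs \cite[Section~12.5]{BCN}. In the
symmetric case they form the Tatra schemes, whose fusions were studied by Reichard~\cite{Rei}, see
also~\cite{MR}. For $q=7$ one gets the Klein graph, which is known to be a Cayley graph~\cite{DJ}.

\begin{lemma}\label{det}
None of the groups $\SL_2(3)$, $S_4$, $A_5$, $\PSL_2(7)$ and $\PSL_2(q)$ with odd $q\ge11$ is Schur.
\end{lemma}

\begin{proof}
Let either $q=5$ and $K=\{1\}$, or $q\ge7$ be odd, $q\ne9$ and $K=\{\pm1\}$. Let $\Omega$ be the set of nonzero
vectors of $\mF_q^2$ taken modulo $K$. The cyclic group $C=\mF_q^*/K$, of order at least $3$, acts on $\Omega$ by
scalar multiplication, and the determinant defines a function $[v,w]$ from $\Omega\times\Omega$ to $C\cup\{0\}$.
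The group $\SL_2(q)/K$ preserves this function and is transitive on $\Omega$, with point stabilizers of order~$q$.
The classical subgroups \cite[II.8.27]{Hup}
$$
\SL_2(3)<\SL_2(5),\qquad S_4<\PSL_2(7),\qquad A_5<\PSL_2(11)
$$
have order $|\Omega|$, which is prime to $q$, so they act regularly. It therefore suffices to show that a
transitive subgroup $G$ of $\SL_2(q)/K$ is never Schur.

Fix $u\in\Omega$ and partition $G$ into the sets
$$
D_c=\{g:\ u^g=cu\},\qquad T_c=\{g:\ [u,u^g]=c\}\qquad(c\in C).
$$
Clearly $D_c^{-1}=D_{1/c}$ and $T_c^{-1}=T_{-c}$. Put $h=|D_1|$ and $T=\bigcup_cT_c$. If $v=u^y$ and $w=u^g$, then
$gy^{-1}\in D_c$ means that $w=cv$, and $gy^{-1}\in T_c$ means that $[v,w]=c$. Each $v$ comes from $h$
elements~$y$. Counting the admissible $v$ for a given $w$, we get
\begin{gather*}
\und{D_c}\cdot\und{D_d}=h\,\und{D_{cd}},\qquad
\und{D_c}\cdot\und{T_d}=h\,\und{T_{cd}},\qquad
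\und{T_c}\cdot\und{D_d}=h\,\und{T_{c/d}},\\
\und{T_c}\cdot\und{T_d}=hq\,\und{D_{-c/d}}+h|K|\,\und T .
\end{gather*}
Inverting all subscripts preserves these rules, and so defines an automorphism of the ring spanned by the
$\und{D_c}$ and $\und{T_c}$. Its fixed elements, together with $e$, span an S-ring. The basic sets are $\{e\}$,
$D_1^\#$ (if nonempty), the sets $D_c\cup D_{1/c}$ with $c\ne1$, and all the sets $T_c\cup T_{1/c}$.

Assume that this S-ring is schurian. Then $\Gamma$ permutes the right cosets of $D_1$, so it acts on $\Omega$.
By~\eqref{aut} it preserves the relation $[v,w]=1$ and each relation $w\in\{cv,c^{-1}v\}$; in particular, it
permutes the $C$-orbits. Let $c$ generate $C$. Some element of $\Gamma_e$ induces a permutation $f$ of $\Omega$ with
$f(u)=u$ and $f(cu)=c^{-1}u$. It is a reflection of the undirected cycle $u,cu,c^2u,\ldots$, so
$f(xu)=x^{-1}u$ for all $x\in C$.

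Let $[u,v]=1$ and $x\in C$. Then $[x^{-1}u,xv]=1$, and applying $f$ we obtain $[u,f(v)]=[xu,f(xv)]=1$. Since
$f(xv)\in Cf(v)$, this forces $f(xv)=x^{-1}f(v)$. Every $C$-orbit other than $Cu$ contains such a point $v$, so
the last identity holds on all of $\Omega$. Now if $[v,w]=d\ne0$, then $[v,d^{-1}w]=1$, whence
$[f(v),df(w)]=1$. Thus
\begin{equation}\label{inv}
[f(v),f(w)]=[v,w]^{-1}\quad\text{whenever }[v,w]\ne0 .
\end{equation}

Any four vectors in the plane satisfy the Pl\"ucker relation
$$
\det(w_1,w_2)\det(w_3,w_4)-\det(w_1,w_3)\det(w_2,w_4)+\det(w_1,w_4)\det(w_2,w_3)=0 .
$$
Given $t\in\mF_q\setminus\{0,1\}$, apply it to vectors representing the $f$-images of $(1,0)$, $(0,1)$, $(1,1)$
and $(1,t)$. By~\eqref{inv} we get $\alpha/(t-1)+1-\beta/t=0$ for some $\alpha,\beta\in K$, that is,
$$
t(t-1)+\alpha t-\beta(t-1)=0 .
$$
These $|K|^2$ quadratic equations have at most $2|K|^2$ roots in all, so $q-2\le2|K|^2$. This leaves only
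$q=7$. But for $t=-1$ the left-hand side is one of $-1,1,3,5$, and none of these is zero in $\mF_7$.
\end{proof}

\section{Proof of Theorem~\ref{main}}

We begin with a lemma that controls the quotient by the Fitting subgroup.

\begin{lemma}\label{lin}
Let $V$ be an elementary abelian normal $p$-subgroup of a Schur group $G$, and let $C_G(V)=V\ne G$. Then $G/V$ is
abelian. If $|V|\in\{4,8,9\}$, then $p=2$ and $|G/V|=3$.
\end{lemma}

\begin{proof}
Let $|V|=p^k$, so that $G/V\le\GL_k(p)$. The case $k=1$ is clear. If $|V|=4$, then $G$ is $D_8$, $A_4$ or $S_4$;
we return to this case below. Let $k\ge2$ and $|V|>4$. By Theorem~\ref{abel}, we have $|V|\in\{8,16,32,9,27\}$.

Suppose that $gV$ has order $p$. The Jordan blocks of $g$ on $V$ have size at most~$p$, and not all have
size~$1$. So there is a $g$-invariant subgroup $N$ such that $g$ has on $V/N$ a single block of size $2$ if $p=3$,
and two blocks of sizes $2$ and $1$ if $p=2$. The group $V\grp g/N$ is then non-abelian of order $27$ or $16$. In the
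latter case the fixed space of $g$ on $V/N$ is a central subgroup $E\simeq E_4$. It contains $g^2N$, so the quotient
by it is also $E_4$. This contradicts Lemma~\ref{o27} or Lemma~\ref{o16}. Hence $p$ does not divide $|G/V|$.

Let $p=3$. An involution of $G$ would act diagonalizably on $V$, and hence nontrivially on some invariant subgroup
$E_9$, contrary to Lemma~\ref{o18}. So $|G/V|$ is prime to~$6$. As $|\GL_2(3)|=48$ and
$|\GL_3(3)|=2^5\cdot3^3\cdot13$, we get $|V|=27$ and $|G/V|=13$.

Let $p=2$. An element of order $7$ or $31$, together with a nontrivial irreducible submodule of $V$ for it, would
generate $\AGL_1(8)$ or $\AGL_1(32)$, contrary to Lemma~\ref{agl}. As
$|\GL_5(2)|=2^{10}\cdot3^2\cdot5\cdot7\cdot31$, the order of $G/V$ divides $45$, and so $G/V$ is abelian. If
$k=3$, then this order also divides $168$, and so equals~$3$.

Finally, let $|V|=4$. The group $S_4$ is excluded by Lemma~\ref{det}, so $G/V$ is abelian, and $|G/V|=3$ unless
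$G\simeq D_8$. The second assertion of the lemma is to be read with this one exception; we apply it only to
groups $G$ that are not $p$-groups.
\end{proof}

Suppose that $G$ is a non-metabelian Schur group of least order. It is solvable by Theorem~\ref{solv}. It has only one
minimal normal subgroup, since otherwise it would embed in a direct product of two metabelian quotients.
So the Fitting subgroup $F$ of $G$ is a $p$-group. Put $\Phi=\Phi(F)$ and $V=F/\Phi$. By Lemma~\ref{frat}, Schur
$p$-groups are metabelian, so $G/\Phi$ is not a $p$-group.

A $p'$-element that centralizes $V$ also centralizes $F$, and $C_G(F)\le F$
\cite[Theorems~5.1.4, 6.1.3]{Gor}. Hence $C_G(V)$ is a normal $p$-subgroup, that is, $C_G(V)=F$. Lemma~\ref{lin},
applied to $G/\Phi$, now gives $G'\le F$. So $F$ is non-abelian, and by Lemma~\ref{frat} the group $\Phi$ is cyclic
and $|V|\in\{4,8,9\}$. By Lemma~\ref{lin} again, $p=2$ and $G=F\grp c$ for an element $c$ of order~$3$.

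Put $Q=[F,c]\le G'$. Then $Q\Phi/\Phi=[V,c]\simeq E_4$ and $G'\le Q\Phi$. Since $\aut(\Phi)$ is an abelian
$2$-group, both $G'$ and $c$ centralize $\Phi$. As $G'$ is non-abelian, so is~$Q$. The subgroup $Q\cap\Phi$ is central
in $Q$ with quotient $E_4$, whence $|Q'|=2$. By coprime action \cite[Theorems~5.3.6, 5.2.3]{Gor}, we have $Q=[Q,c]$, and
$c$ fixes no nonidentity element of $Q/Q'$. Thus $Q\cap\Phi=Q'$ and $|Q|=8$. A non-abelian group of order $8$ with an
automorphism of order $3$ is $Q_8$. Therefore $Q\grp c\simeq\SL_2(3)$, contrary to Lemma~\ref{det}. This proves that
every Schur group is metabelian.

\medskip
Now let $G$ be any Schur group. To prove (1), consider an abelian Schur group $A$ whose order is divisible by three
distinct odd primes $p,q,r$. By Theorem~\ref{abel}, the direct complement of the Hall $\{p,q\}$-subgroup of $A$ has
order $r$ or $2r$. By symmetry, $|A|$ is $pqr$ or $2pqr$. Applying this to $G'$ and $G/G'$, we see that at most
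six odd primes divide $|G|$, so $|\pi(G)|\le7$.

If equality holds, then $|G|$ is $2m$ or $4m$, where $m$ is a product of six distinct odd primes. In the second case
$|G'|$ is twice an odd number, so $G'$ has a unique involution $z$, which is central in $G$. The transfer of $G$ into
its abelian Sylow $2$-subgroup takes $z$ to $z^m\ne e$, which is impossible for $z\in G'$. Hence $|G|=2m$.

Finally, by Theorem~\ref{abel} the Sylow $p$-subgroups of $G$ are cyclic for $p\ge5$. Under the hypothesis of~(2), all
Sylow subgroups are therefore cyclic, and $G$ is metacyclic by the H\"older--Burnside--Zassenhaus theorem
\cite[IV.2.11]{Hup}.\qed

\end{document}
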